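\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}

\title[The vectorial thin one-phase problem]{A short proof of regularity for the vectorial thin one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the regularity theorem of De Silva and Tortone for minimizers of the vectorial thin one-phase problem. By the Alt--Caffarelli--Friedman formula, near a free boundary point a minimizer takes its values in a half-line, up to an error which decays like a power of the scale. A stability estimate, proved with one test function, then shows that it is close to an exact scalar minimizer, to which the scalar flatness theorem applies as it stands. No viscosity theory for the system is needed. The bounds on the perimeter and on the singular set follow from a single packing estimate.
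\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the free boundary in the vectorial thin one-phase problem. We identify $\R^n$ with $\{x_{n+1}=0\}\subset\R^{n+1}$, and for $G\in H^1(D;\R^m)$, $D\subset\R^{n+1}$, we set
$$
\J(G,D)=\int_D|\nabla G|^2\,dX+\Ln(\Omega(G)\cap D),\qquad \Omega(G)=\{x\in\R^n: G(x,0)\neq0\}.
$$
Given $\Phi\in H^1(B_1;\R^m)$, the problem is
\begin{equation}\label{min}
\min\big\{\J(G,B_1): G-\Phi\in H^1_0(B_1;\R^m)\big\}.
\end{equation}
The free boundary $F(G)$ is the part of the boundary of $\Omega(G)$ in $\R^n$ which lies in the domain of $G$.

The scalar problem, with $m=1$ and $G\ge0$, goes back to Caffarelli, Roquejoffre and Sire \cite{CRS}. De Silva and Roquejoffre \cite{DR} showed that flat free boundaries are $C^{1,\alpha}$. De Silva and Savin \cite{DS1,DS2} improved this to $C^{2,\alpha}$, proved that the free boundary has locally finite measure, and excluded singularities for $n=2$. The measure of the singular set was estimated in \cite{EKPSS} with the methods of Naber and Valtorta \cite{NV}. Allen and Petrosyan \cite{AP} removed the sign condition and found that the two phases never meet.

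Vectorial versions of the classical Bernoulli problem were studied in \cite{CSY,KL,MTV1,MTV2}, and the thin problem \eqref{min} by De Silva and Tortone \cite{DT}. Their proof introduces viscosity solutions of the system and establishes for them a Harnack inequality and an improvement of flatness lemma, by adapting the arguments of \cite{DR}. Blow-up limits are classified through an eigenvalue problem on the sphere, and for the measure estimates the reader is referred to the scalar proofs. The same route is followed in \cite{T} for a spectral problem.

\subsection{Main results and organization of the paper}
We give a simpler proof of the main theorem of \cite{DT}. Let $\Reg(F(G))$ be the set of free boundary points where $\Omega(G)$ has Lebesgue density $1/2$, and let $\Sing(F(G))$ be the rest of $F(G)$.

\begin{thm}\label{main}
Problem \eqref{min} has a solution. Every solution $G$ is locally $C^{0,1/2}$ in $B_1$, and $\Omega(G)$ has locally finite perimeter in $B_1\cap\R^n$. Moreover:
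\begin{enumerate}
\item[1.] $\Reg(F(G))$ is open in $F(G)$ and is locally the graph of a $C^{1,\alpha}$ function.
\item[2.] At each point of $\Sing(F(G))$ the density of $\Omega(G)$ exists and lies strictly between $1/2$ and $1$. There is $n^*\ge3$ such that $\Sing(F(G))$
\begin{itemize}
\item is empty if $n<n^*$;
\item consists of isolated points, finitely many in each compact subset of $B_1$, if $n=n^*$;
\item has locally finite $\mathcal H^{n-n^*}$ measure if $n>n^*$.
\end{itemize}
\end{enumerate}
\end{thm}

The proof rests on two observations. The first is that at a free boundary point, say the origin, for each small $r$ there is a unit vector $f\in\R^m$ with
$$
\int_{B_r}\big|\nabla\big(G-\langle G,f\rangle^+f\big)\big|^2\le Cr^{n+1},
$$
whereas the energy of $G$ is of order $r^n$. No flatness is assumed. Thus blow-up limits are scalar, and $\langle G,f\rangle^+$ minimizes the scalar functional up to a small error. The second is that a scalar function which minimizes up to an error $\sigma$ is within $C\sqrt\sigma$, in $L^1$, of an exact minimizer in a smaller ball. Here we use that perturbations which vanish on $\R^n$ do not change the measure term. Together these facts let us apply the scalar flatness theorem without entering its proof.

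Besides textbook material, we quote two scalar results (Theorems \ref{cones} and \ref{scalarflat}), the Alt--Caffarelli--Friedman formula (Theorem \ref{acf}) and a discrete Reifenberg theorem (Theorem \ref{reif}). None of them concerns systems, and no result of \cite{DT} is used.

Several ideas come from earlier work. The Alt--Caffarelli--Friedman formula is what separates the phases in \cite{AP}, and it is applied to linear combinations of the components, for the classical vectorial problem, in \cite{DESV}. Reductions to a scalar problem through the boundary Harnack principle appear in \cite{CSY,MTV1,MTV2}. Scalar functions which minimize up to an error are treated in \cite{DS3}, by a viscosity method which we avoid. The use of maxima and minima as competitors is classical. We are not aware of earlier statements of Lemmas \ref{rank} and \ref{stab}, which contain the two observations above. Lemmas \ref{holder}, \ref{compact} and \ref{weiss} are standard, see \cite{CRS,DS2,W}. Section \ref{measure} follows the strategy of \cite{NV,EE,EKPSS}, with the covering argument arranged as one absorption inequality.

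\begin{rem}
As in \cite{DT}, the analysis is interior, and finiteness for $n=n^*$ is understood accordingly. On the way to Theorem \ref{main}, \cite{DT} also proves a flatness theorem for viscosity solutions which need not be minimizers. We neither need nor recover that statement.
\end{rem}

Section \ref{local} contains the basic estimates, and Section \ref{reduction} the reduction to the scalar problem. Blow-up limits are described in Section \ref{blow} and the regular part is treated in Section \ref{flat}. In Section \ref{measure} we prove the measure estimates and complete the proof of Theorem \ref{main}.

\subsection{Notation}
Points of $\R^{n+1}$ are written $X=(x,x_{n+1})$. We set $\B_r(x)=B_r(x)\cap\R^n$ and $\omega_n=\Ln(\B_1)$, and $[G]_D$ is the $C^{0,1/2}$ seminorm in $D$. Constants depending only on $n$ and $m$ are called universal, and are denoted by $c,C$.

Let $D$ be $\R^{n+1}$ or a ball centered on $\R^n$. We call $G\in H^1_{loc}(D;\R^m)$ a \emph{minimizer} in $D$ if $\J(G,B)\le\J(V,B)$ for all balls $B\Subset D$ and all $V\in G+H^1_0(B)$. A \emph{scalar minimizer} is a non-negative minimizer with $m=1$. For $x\in\R^n$ the rescaling
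$$
G_{x,r}(X)=r^{-1/2}G(x+rX)
$$
preserves minimality and the $C^{0,1/2}$ seminorm.

If $G_e$ and $G_o$ are the even and odd parts of $G$ in $x_{n+1}$, then $\J(G,B)=\J(G_e,B)+\int_B|\nabla G_o|^2$ on balls centered on $\R^n$. Hence for a minimizer, $G_o$ is harmonic, and $G_e$ is a minimizer with $\Omega(G_e)=\Omega(G)$. From now on minimizers are therefore taken to be even.

\section{Local behavior of minimizers}\label{local}

In this section we prove optimal regularity, non-degeneracy and compactness. The results hold for every $m$, and we will also apply them to scalar minimizers.

\subsection{Optimal regularity}

\begin{lem}\label{holder}
A minimizer $G$ in $B_1$ is locally $C^{0,1/2}$, with $[G]_{B_{3/4}}\le C(1+\|\nabla G\|_{L^2(B_1)})$. There is a universal $L$ such that every point of $B_1$ is the center of a ball $B$ with $[G]_B\le L$.
\end{lem}

\begin{proof}
For $B_r(X)\Subset B_1$ let $a(r)^2=r^{-n}\int_{B_r(X)}|\nabla G|^2$, and let $h$ be the harmonic replacement of $G$ in this ball. Minimality gives $\int_{B_r(X)}|\nabla(G-h)|^2\le\omega_nr^n$. Since $|\nabla h|^2$ is subharmonic, $\int_{B_{r/4}(X)}|\nabla h|^2\le4^{-n-1}\int_{B_r(X)}|\nabla G|^2$. Thus $a(r/4)\le a(r)/2+C$, and by iteration
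$$
a(r)\le C+C(r/R)^{1/2}a(R)\qquad\text{for } r\le R .
$$
The claims follow from Morrey's Dirichlet growth theorem.
\end{proof}

We denote by $\M(D)$ the class of minimizers in $D$ with $[G]_D\le L$. After a rescaling, it suffices to study this class.

By first variation, a minimizer is harmonic in $D\setminus\R^n$ and near $\Omega(G)$. Consequently $|G|$ and $\langle G,f\rangle^\pm$, $f\in\R^m$, are subharmonic in $D$. The variations $(1+t\eta)G$ do not change $\Omega(G)$ for small $t$, so
\begin{equation}\label{outer}
\int\langle\nabla G,\nabla(\eta G)\rangle=0\qquad\text{for Lipschitz $\eta$ with compact support.}
\end{equation}
This yields the Caccioppoli inequality $\int\eta^2|\nabla G|^2\le4\int|\nabla\eta|^2|G|^2$. In particular,
\begin{equation}\label{energy}
\int_{B_r(x)}|\nabla G|^2\le Cr^n\qquad\text{if $G\in\M(B_{2r}(x))$ and $G(x)=0$.}
\end{equation}

\subsection{Non-degeneracy}

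\begin{prop}\label{nondeg}
Let $G$ be a minimizer in $B_r(y)$ with $[G]_{B_r(y)}\le K$, and let $y\in\Omega(G)$. Then
$$
\sup_{\B_r(y)}|G|\ge c(K)r^{1/2}.
$$
If $\B_r(y)\subset\Omega(G)$, then $|G(y)|\ge c(K)r^{1/2}$.
\end{prop}

\begin{proof}
Assume $y=0$ and $r=1$. Let $s=\sup_{B_1}|G|$, and let $P$ be the even Poisson extension of $|G|\chi_{\B_{1/2}}$. The maximum principle in the two halves of $B_{1/2}$ gives
\begin{equation}\label{poisson}
|G|\le P+Cs|x_{n+1}|\qquad\text{in }B_{1/4}.
\end{equation}
Compare $G$ with $(1-\eta)G$, where $\eta\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. By the Caccioppoli inequality, $\Ln(\Omega(G)\cap\B_{1/2})\le Cs^2$. So the integral of $P$ on each horizontal hyperplane is at most $Cs^3$. By the mean value inequality and \eqref{poisson}, for $\rho\le1/8$,
$$
\sup_{B_\rho}|G|\le C\rho^{-n-1}\int_{B_{2\rho}}|G|\le Cs\,(\rho+s^2\rho^{-n}).
$$
Hence there are universal $\rho$ and $c_0$ such that $s\le c_0$ implies $\sup_{B_1}|G_{0,\rho}|\le c_0$. Iterating, we would get $G(0)=0$. As $G(0)\ne0$, this argument applied at each scale shows that
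$$
\sup_{B_t}|G|\ge c_0t^{1/2}\qquad\text{for all }t\le1.
$$

Let $a=\sup_{\B_1}|G|$. Since $P\le a$ and $s\le a+K$, \eqref{poisson} gives $c_0t^{1/2}\le a+C(a+K)t$ for $t\le1/4$. If $\B_1\subset\Omega(G)$, then $G$ is harmonic in $B_1$ and $c_0t^{1/2}\le|G(0)|+CKt$. Both claims follow by taking $t$ small depending on $K$.
\end{proof}

We say that two subsets of $\R^n$ are \emph{$d$-close} if the following holds for each $y\in\B_1$. If one of them contains $\B_d(y)$, then the other contains $y$; and if one of them is disjoint from $\B_d(y)$, then the other does not contain $y$. Proposition \ref{nondeg} gives at once:

\begin{cor}\label{close}
Let $G,\tilde G$ be minimizers in $B_{3/2}$, possibly with different numbers of components, with seminorms at most $K$. If $\big||G|-|\tilde G|\big|\le\sigma$ on $\B_{3/2}$ and $0<\sigma\le c(K)$, then $\Omega(G)$ and $\Omega(\tilde G)$ are $C(K)\sigma^2$-close.
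\end{cor}

\subsection{Compactness}

\begin{lem}\label{compact}
Let $G_j\in\M(D)$, $x_j\in F(G_j)$ and $x_j\to x\in D$. Then a subsequence converges, locally uniformly and in $H^1_{loc}$, to some $G\in\M(D)$. Moreover $\chi_{\Omega(G_j)}\to\chi_{\Omega(G)}$ in $L^1_{loc}$, and $x\in F(G)$.
\end{lem}

\begin{proof}
By Arzel\`a--Ascoli and the Caccioppoli inequality, we may assume that $G_j\to G$ locally uniformly and weakly in $H^1_{loc}$. Take concentric balls $B\Subset B'\Subset D$, a map $V\in G+H^1_0(B)$, and $\eta\in C_c^\infty(B';[0,1])$ with $\eta=1$ on $B$. Compare $G_j$ with $V+(1-\eta)(G_j-G)$ in $B'$. When the squares are expanded, the terms linear in $\nabla(G_j-G)$ tend to zero, and we obtain
$$
\int_B\big(|\nabla G|^2+|\nabla(G_j-G)|^2\big)+\Ln(\Omega(G_j)\cap B)\le\J(V,B)+\Ln\big(\R^n\cap(B'\setminus B)\big)+o(1).
$$
Also $\chi_{\Omega(G)}\le\liminf\chi_{\Omega(G_j)}$. Letting $j\to\infty$ and then $B'\downarrow B$, we see that $G$ is a minimizer. The choice $V=G$ gives both strong convergences. Finally $G(x)=0$, and by Proposition \ref{nondeg} $G$ does not vanish identically on any $\B_r(x)$.
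\end{proof}

\section{Reduction to the scalar problem}\label{reduction}

This section is the core of the paper. We prove that at small scales $\Omega(G)$ is approximated, at a power rate, by the positivity set of a scalar minimizer.

\begin{thm}\label{approx}
There are universal $r_0,\gamma>0$ with the following property. If $G\in\M(B_2)$, $G(0)=0$ and $r\le r_0$, then there is a scalar minimizer $v$ in $B_2$ such that $\Omega(G_{0,r})$ and $\Omega(v)$ are $Cr^\gamma$-close.
\end{thm}

\subsection{Selecting a direction}
We recall the monotonicity formula of \cite[Lemma 5.1]{ACF}, see also \cite[Chapter 2]{PSU}.

\begin{thm}\label{acf}
Let $h_1,h_2\ge0$ be continuous and subharmonic in $B_2\subset\R^{n+1}$, with $h_1h_2\equiv0$ and $h_1(0)=h_2(0)=0$. Then
$$
r\mapsto\frac1{r^4}\int_{B_r}\frac{|\nabla h_1|^2}{|X|^{n-1}}\,dX\int_{B_r}\frac{|\nabla h_2|^2}{|X|^{n-1}}\,dX
$$
is non-decreasing on $(0,1]$.
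\end{thm}

\begin{lem}\label{rank}
Let $G\in\M(B_2)$, $G(0)=0$ and $r\le1$. There is a unit vector $f\in\R^m$ such that
$$
\int_{B_r}\big|\nabla\big(G-\langle G,f\rangle^+f\big)\big|^2\le Cr^{n+1}.
$$
\end{lem}

\begin{proof}
For unit vectors $f$ let $p(f)=\int_{B_r}|\nabla\langle G,f\rangle^+|^2$. This is a continuous function of $f$. Summing \eqref{energy} over dyadic annuli gives $\int_{B_1}|\nabla G|^2|X|^{1-n}\le C$. So Theorem \ref{acf}, applied to $\langle G,f\rangle^\pm$, yields $p(f)\,p(-f)\le Cr^{2n+2}$. In particular
\begin{equation}\label{minp}
\min\{p(f),p(-f)\}\le Cr^{n+1}\qquad\text{for every unit vector }f.
\end{equation}
Consider the quadratic form $q(f)=\int_{B_r}|\nabla\langle G,f\rangle|^2=p(f)+p(-f)$. Let $\lambda_1\ge\dots\ge\lambda_m$ be its eigenvalues, with orthonormal eigenvectors $f^1,\dots,f^m$. If $m\ge2$, the odd function $p(f)-p(-f)$ has a zero on the unit circle in the span of $f^1,f^2$. At this zero, \eqref{minp} gives $\lambda_2\le q(f)\le Cr^{n+1}$. By \eqref{minp} again, we can choose the sign of $f^1$ so that $p(-f^1)\le Cr^{n+1}$. For $f=f^1$ the integral in the statement equals $p(-f^1)+\lambda_2+\dots+\lambda_m$.
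\end{proof}

\subsection{Stability of scalar minimizers}

\begin{lem}\label{stab}
Let $u\in H^1(B_3)$ be non-negative and satisfy
\begin{equation}\label{almost}
\J(u,B_3)\le\J(w,B_3)+\sigma\qquad\text{for all }w\in u+H^1_0(B_3).
\end{equation}
Let $v\ge0$ minimize $\J(\cdot,B_2)$ in $u+H^1_0(B_2)$. Then $\int_{B_2}|u-v|\le C\sqrt\sigma$.
\end{lem}

\begin{proof}
Extend $v$ by $u$ outside $B_2$. Write $\J=\J(\cdot,B_3)$, and let $I$ be its infimum on $u+H^1_0(B_3)$. The functions $w_1=\max\{u,v\}$ and $w_2=\min\{u,v\}$ belong to this class, and
$$
\J(w_1)+\J(w_2)=\J(u)+\J(v)\le2\J(u)\le2I+2\sigma .
$$
Hence $\J(w_i)\le I+2\sigma$ for $i=1,2$. Fix $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$, and let $\varphi=\eta\,x_{n+1}^2$. Since $\varphi=0$ on $\R^n$, for all $t\in\R$
$$
-2\sigma\le\J(w_i+t\varphi)-\J(w_i)=2t\int\langle\nabla w_i,\nabla\varphi\rangle+t^2\int|\nabla\varphi|^2 .
$$
Therefore $|\int\langle\nabla w_i,\nabla\varphi\rangle|\le C\sqrt\sigma$. Now $w_1-w_2=|u-v|\in H^1_0(B_2)$ and $\Delta\varphi=2$ in $B_2$, so
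$$
2\int_{B_2}|u-v|=-\int\langle\nabla(w_1-w_2),\nabla\varphi\rangle\le C\sqrt\sigma. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Set $\theta=1/(2n+3)$. On a ball $B$ of radius between $1$ and $4$, we have
\begin{equation}\label{interp}
\sup_B|w|\le C\|w\|_{L^1(B)}^\theta\qquad\text{if }[w]_B+\|w\|_{L^1(B)}\le C.
\end{equation}
Indeed, if $|w(X)|=\delta$, then $|w|\ge\delta/2$ within distance $c\delta^2$ of $X$.

Let $r\le1/4$ and write $G_r=G_{0,r}$. Take $f$ from Lemma \ref{rank} at radius $4r$, and put
$$
u=\langle G_r,f\rangle^+,\qquad H=G_r-uf .
$$
Then $\int_{B_4}|\nabla H|^2\le Cr$, $[H]_{B_4}\le2L$ and $H(0)=0$. Apply the Poincar\'e inequality and \eqref{interp} to $H$ minus its average. We obtain
$$
\|H\|_{L^\infty(B_4)}+\|\nabla H\|_{L^2(B_4)}\le C\sigma,\qquad\sigma:=r^{\theta/2}.
$$

We claim that $u$ satisfies \eqref{almost} with error $C\sigma$. Given $w\in u+H^1_0(B_3)$, extend it by $u$ and set $V=wf+(1-\eta)H$, where $\eta\in C_c^\infty(B_4)$ equals $1$ on $B_3$. In $B_3$ we have $V=wf$. In $B_4\setminus B_3$ we have $V=G_r-\eta H$, which vanishes wherever $G_r$ does. So, by \eqref{energy}, $\J(V,B_4\setminus B_3)\le\J(G_r,B_4\setminus B_3)+C\sigma$. The minimality of $G_r$ in $B_4$ now gives
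$$
\J(u,B_3)\le\J(G_r,B_3)\le\J(w,B_3)+C\sigma .
$$

Let $v$ minimize $\J(\cdot,B_2)$ in $u+H^1_0(B_2)$. It exists by the direct method, as in the proof of Theorem \ref{main} below, and it is even and non-negative because $u$ is. Since $\J(v,B_2)\le\J(u,B_2)\le C$, Lemma \ref{holder} gives $[v]_{B_{3/2}}\le C$. By Lemma \ref{stab} and \eqref{interp},
$$
\big||G_r|-v\big|\le|H|+|u-v|\le C\sigma^{\theta/2}\qquad\text{in }B_{3/2}.
$$
Corollary \ref{close} concludes the proof, with $\gamma=\theta^2/2$.
\end{proof}

\section{Weiss formula and blow-up limits}\label{blow}

In this section we identify the blow-up limits and the possible values of the density. For $x\in\R^n$ set
$$
W_G(x,r)=\frac{\J(G,B_r(x))}{r^n}-\frac1{2r^{n+1}}\int_{\p B_r(x)}|G|^2,\qquad R_x(X)=(X-x)\cdot\nabla G-\frac12G .
$$
We drop the index $G$ when no confusion arises. Note that $W_{G_{x,r}}(0,\rho)=W_G(x,\rho r)$, and that $W$ passes to the limit under the convergence of Lemma \ref{compact}, also with moving centers.

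\begin{lem}\label{weiss}
If $G$ is a minimizer in $D$, $B_{r_2}(x)\Subset D$ and $0<r_1<r_2$, then
$$
W(x,r_2)-W(x,r_1)\ge\int_{B_{r_2}(x)\setminus B_{r_1}(x)}\frac{|R_x|^2}{|X-x|^{n+2}}\,dX .
$$
\end{lem}

\begin{proof}
The function $W(x,\cdot)$ is locally absolutely continuous. We compute its derivative at almost every radius, rescaled so that $x=0$ and $r=1$. With $\ell=\mathcal H^{n-1}(\Omega(G)\cap\p\B_1)$,
$$
W'=-n\J(G,B_1)+\ell+\int_{\p B_1}\Big(|\nabla G|^2-\langle G,\p_rG\rangle+\frac12|G|^2\Big).
$$
Comparison with the $1/2$-homogeneous extension of $G|_{\p B_1}$ gives
$$
n\J(G,B_1)\le\ell+\int_{\p B_1}\Big(|\nabla G|^2-|\p_rG|^2+\frac14|G|^2\Big).
$$
Hence $W'\ge\int_{\p B_1}|R_0|^2$.
\end{proof}

A \emph{minimal cone} is a $1/2$-homogeneous scalar minimizer $v$ in $\R^{n+1}$ with $0\in F(v)$. It is \emph{trivial} if $\Omega(v)$ is a half-space. A \emph{blow-up limit} of $G$ at $x\in F(G)$ is a limit of $G_{x,r_j}$ with $r_j\to0$. By Lemmas \ref{holder} and \ref{compact}, every such sequence has a subsequence converging to an element of $\M(\R^{n+1})$.

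\begin{prop}\label{blowup}
Let $G$ be a minimizer and $x\in F(G)$. The density $\Theta_G(x)$ of $\Omega(G)$ at $x$ exists and equals $W(x,0^+)/\omega_n$. Each blow-up limit at $x$ has the form $vf$, with $v$ a minimal cone and $|f|=1$. Moreover $1/2\le\Theta_G(x)<1$, and $\Theta_G(x)=1/2$ if and only if $v$ is trivial.
\end{prop}

\begin{proof}
Let $G_0$ be a blow-up limit. Then $0\in F(G_0)$ and $W_{G_0}(0,\cdot)\equiv W_G(x,0^+)$, so $G_0$ is $1/2$-homogeneous by Lemma \ref{weiss}. Radial test functions in \eqref{outer} give $\int_{B_1}|\nabla G_0|^2=\frac12\int_{\p B_1}|G_0|^2$. Therefore
$$
\Ln(\Omega(G_0)\cap\B_1)=W_G(x,0^+)
$$
for every blow-up limit. The first claim follows from the $L^1$ convergence in Lemma \ref{compact}.

By homogeneity and Lemma \ref{rank},
$$
\min_{|f|=1}\int_{B_1}\big|\nabla\big(G_0-\langle G_0,f\rangle^+f\big)\big|^2\le Cr\qquad\text{for every }r\le1 .
$$
So $G_0=vf$ for some unit vector $f$ and some $v\ge0$. Competitors of the form $wf$ show that $v$ is a minimal cone.

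If $\Theta_G(x)=1$, then $\Omega(v)$ has full measure and $v$ minimizes the Dirichlet integral. This is impossible, since no nonzero harmonic function in $\R^{n+1}$ is $1/2$-homogeneous.

Next, take a ball contained in $\Omega(v)$ which touches $F(v)$ at a point $y$. Then $\Theta_v(y)\ge1/2$. For all $r>0$,
$$
\frac{\omega_n}2\le W_v(y,0^+)\le W_v(y,r)\le\lim_{R\to\infty}W_v(y/R,1)=W_v(0,1)=\omega_n\Theta_G(x),
$$
where we used $W_v(y,R)=W_v(y/R,1)$. Thus $\Theta_G(x)\ge1/2$. If equality holds, then $W_v(y,\cdot)$ is constant and $v$ is homogeneous about $y$ as well. Because of the touching ball, $\Omega(v)$ then contains a half-space. Being an open cone of density $1/2$, it is a half-space. The converse is clear.
\end{proof}

We will use the following facts about the scalar problem, from \cite[Sections 3 and 5]{DS2}.

\begin{thm}\label{cones}
Minimal cones are trivial if $n\le2$. A scalar minimizer in $\R^{n+1}$ which does not depend on $x_1$ is a minimizer in the remaining variables.
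\end{thm}

We define $n^*$ as the least $n$ for which there is a non-trivial minimal cone in $\R^{n+1}$, with $n^*=\infty$ if there is none. Thus $n^*\ge3$.

\section{Flat free boundaries}\label{flat}

In this section we prove that $\Reg(F(G))$ is open and of class $C^{1,\alpha}$. Here and in the next section $n\ge2$.

\begin{defn}
We say that $G$ is \emph{$\eps$-flat} in $\B_r(x)$, in the unit direction $\nu\in\R^n$, if for $y\in\B_r(x)$
$$
G(y)\ne0\quad\text{when }\langle y-x,\nu\rangle>\eps r,\qquad G(y)=0\quad\text{when }\langle y-x,\nu\rangle\le-\eps r .
$$
\end{defn}

The scalar flatness theorem is \cite[Theorem 1.1]{DS1}, which refines \cite{DR}. It applies to minimizers by \cite[Section 3]{DS2}.

\begin{thm}\label{scalarflat}
There is a universal $\bar\eps\in(0,1/10)$ such that, if a scalar minimizer $v$ in $B_1$ is $\bar\eps$-flat in $\B_1$ in the direction $\nu$, then $F(v)\cap\B_{1/2}$ is a graph in the direction $\nu$ with universally bounded $C^2$ norm.
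\end{thm}

We set $\eps_0=\bar\eps/4$ and transfer this result to $G$.

\begin{lem}\label{improve}
Let $G\in\M(B_2)$, $0\in F(G)$, and let $r\le r_0$ with $r_0$ universal. If $G$ is $\eps_0$-flat in $\B_r$, then it is $C(\rho+r^\gamma/\rho)$-flat in $\B_{\rho r}$ for every $\rho\in(0,1)$.
\end{lem}

\begin{proof}
Take $v$ and $d=Cr^\gamma$ from Theorem \ref{approx}, and decrease $r_0$ so that $d\le\eps_0$. Every map is $1$-flat, so we may assume $d\le\rho\le1/20$. Since $\Omega(v)$ and $\Omega(G_{0,r})$ are $d$-close, $v$ is $\bar\eps$-flat in $\B_{1/2}$. By Theorem \ref{scalarflat}, $F(v)\cap\B_{1/4}$ is a graph with bounded $C^2$ norm, and $\Omega(v)$ lies above it.

As $0\in F(G)$, the ball $\B_{2d}$ meets both $\Omega(v)$ and its complement, so it contains a point of $F(v)$. In $\B_{2\rho}$ the graph stays within $C\rho^2$ of its tangent plane at this point, and this plane passes within $2d$ of the origin. Using $d$-closeness again, $G_{0,r}$ is $(C\rho+3d/\rho)$-flat in $\B_\rho$.
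\end{proof}

\begin{prop}\label{epsreg}
There are universal $r_1,\alpha>0$ such that the following holds. Let $G\in\M(B_3)$, $0\in F(G)$, and let $G$ be $\eps_0/4$-flat in $\B_{2r}$ for some $r\le r_1$. Then, near the origin, $\Omega(G)$ is the region above the graph of a $C^{1,\alpha}$ function.
\end{prop}

\begin{proof}
With $C$ as in Lemma \ref{improve}, fix $\rho$ with $C\rho\le\eps_0/2$, and then $r_1\le r_0$ with $Cr_1^\gamma/\rho\le\eps_0/2$. For each $y\in F(G)\cap\B_r$, the map $G$ is $\eps_0$-flat in $\B_r(y)$. By induction it is $\eps_0$-flat in $\B_{\rho^jr}(y)$ for all $j\ge0$.

Given a small $s$, choose $j$ such that $t=\rho^jr$ is comparable to $s^{2/(2+\gamma)}$. Apply Lemma \ref{improve} at the scale $t$, with ratio $s/t$. We find that $G$ is $Cs^\alpha$-flat in $\B_s(y)$, in some direction $\nu(y,s)$, where $\alpha=\gamma/(2+\gamma)$.

The rest is standard. Comparing the flatness conditions in a common ball, we have $|\nu(y,s)-\nu(y',s')|\le Cs^\alpha$ whenever $|y-y'|\le s/4$ and $s/2\le s'\le s$. So $\nu(y,s)$ tends to a limit $\nu(y)$ as $s\to0$, at the rate $s^\alpha$, and for $y,y'\in F(G)$ near the origin
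$$
|\nu(y)-\nu(y')|\le C|y-y'|^\alpha,\qquad|\langle y'-y,\nu(y)\rangle|\le C|y-y'|^{1+\alpha}.
$$
Hence, near the origin, each line parallel to $\nu(0)$ meets $F(G)$ at most once. By flatness it passes from $\{G=0\}$ to $\Omega(G)$. Thus $\Omega(G)$ is the region above a graph, which is $C^{1,\alpha}$ by the same two inequalities.
\end{proof}

\begin{cor}\label{reg}
For any minimizer $G$, the set $\Reg(F(G))$ is open in $F(G)$ and is locally a $C^{1,\alpha}$ graph. In Lemma \ref{compact}, if $x_j\in\Sing(F(G_j))$ for all $j$, then $x\in\Sing(F(G))$.
\end{cor}

\begin{proof}
Let $G_j\to G$ and $x_j\to x$ be as in Lemma \ref{compact}, with $x\in\Reg(F(G))$. After a dilation, $G_j\in\M(B_3(x_j))$. Let $vf$ be a blow-up limit of $G$ at $x$. By Proposition \ref{blowup}, $v$ is trivial. For a suitable $r\le r_1$ and all large $j$, $|(G_j)_{x_j,2r}|$ is as close to $v$ in $B_{3/2}$ as we wish. By Corollary \ref{close}, $G_j$ is then $\eps_0/4$-flat in $\B_{2r}(x_j)$.

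By Proposition \ref{epsreg}, near $x_j$ the set $\Omega(G_j)$ is the region above a $C^{1,\alpha}$ graph, at all of whose points the density is $1/2$. This proves the second claim. The first is the case of a constant sequence.
\end{proof}

\section{Measure estimates}\label{measure}

In this section we estimate the free boundary and its singular part at the same time. We let $S$ and $k$ stand for either
$$
S(G)=F(G),\quad k=n-1,\qquad\text{or}\qquad S(G)=\Sing(F(G)),\quad k=n-n^*\ge1 .
$$
In both cases $1\le k<n$, and the following hold.
\begin{enumerate}
\item[(P1)] In Lemma \ref{compact}, if $x_j\in S(G_j)$ for all $j$, then $x\in S(G)$.
\item[(P2)] If a minimizer $G$ is constant along a $(k+1)$-dimensional subspace of $\R^n$, then $S(G)$ is empty.
\end{enumerate}
Property (P1) is contained in Lemma \ref{compact} and Corollary \ref{reg}. Property (P2) is obvious in the first case. In the second, by Proposition \ref{blowup} and Theorem \ref{cones}, each blow-up limit comes from a minimal cone in $\R^{(n^*-1)+1}$, and such a cone is trivial.

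\begin{prop}\label{packing}
Let $G\in\M(B_{50})$ and $0<t\le1$. Then every $t$-separated subset of $S(G)\cap\B_1$ has at most $Ct^{-k}$ points. In particular $\mathcal H^k(S(G)\cap\B_1)\le C$.
\end{prop}

\subsection{Key lemmas}
For a measure $\mu$ on $\R^n$ let
$$
\beta_\mu(x,r)^2=\inf_V\;r^{-k-2}\int_{\B_r(x)}\operatorname{dist}(y,V)^2\,d\mu(y),
$$
where $V$ ranges over affine $k$-planes. We use the discrete Reifenberg theorem of \cite{NV}, in the form given by Mi\'skiewicz \cite[Theorem 1.1]{M}.

\begin{thm}\label{reif}
Let $\B_{r_i}(y_i)$ be disjoint balls in $\B_{2t}(x_0)$, and let $\mu=\sum_ir_i^k\delta_{y_i}$. Suppose that
\begin{equation}\label{jones}
\int_{\B_R(x)}\int_0^R\beta_\mu(y,\tau)^2\,\frac{d\tau}\tau\,d\mu(y)\le\Lambda R^k
\end{equation}
for all $\B_R(x)\subset\B_{2t}(x_0)$. Then $\mu(\B_t(x_0))\le C(n)\max\{1,\Lambda^{1/2}\}\,t^k$.
\end{thm}

\begin{lem}\label{beta}
If $G\in\M(B_6)$, $0\in S(G)$ and $\mu$ is a finite measure on $\R^n$, then
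$$
\beta_\mu(0,1)^2\le C\int_{\B_1}\big[W(y,4)-W(y,1)\big]\,d\mu(y).
$$
\end{lem}

\begin{proof}
We may assume that $\mu$ is nonzero and concentrated on $\B_1$. Let $\bar y$ be its barycenter. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the form $e\mapsto\int\langle y-\bar y,e\rangle^2d\mu$, with orthonormal eigenvectors $e_i$. Then $\beta_\mu(0,1)^2\le n\lambda_{k+1}$. Since $R_y=R_{\bar y}-(y-\bar y)\cdot\nabla G$,
$$
\int\langle y-\bar y,e_i\rangle R_y\,d\mu(y)=-\lambda_i\p_{e_i}G,\qquad\text{hence}\qquad\lambda_i|\p_{e_i}G|^2\le\int|R_y|^2d\mu(y).
$$
Integrating over $B_3\setminus B_2$ and using Lemma \ref{weiss},
$$
\lambda_{k+1}\sum_{i=1}^{k+1}\int_{B_3\setminus B_2}|\p_{e_i}G|^2\le C\int\big[W(y,4)-W(y,1)\big]\,d\mu(y).
$$
The sum on the left has a universal positive lower bound. Otherwise Lemma \ref{compact} and (P1) would give a minimizer $G$ with $0\in S(G)$ and with $k+1$ orthogonal derivatives vanishing in $B_3\setminus B_2$. These derivatives are harmonic in each half-ball, so they vanish identically. This contradicts (P2).
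\end{proof}

\begin{lem}\label{pinched}
There is a universal $\delta>0$ such that the following holds. Let $G\in\M(B_{50})$, and let $\B_{r_i}(y_i)$ be finitely many disjoint balls with $y_i\in S(G)\cap\B_1$, $r_i\le1$ and $W(y_i,16)-W(y_i,r_i)\le\delta$. Then $\sum_ir_i^k\le C$.
\end{lem}

\begin{proof}
Let $\mu=\sum_ir_i^k\delta_{y_i}$, and let $M<\infty$ be the supremum of $t^{-k}\mu(\B_t(y_i))$ over all $i$ and all $t\ge r_i$. Since $\mu$ is concentrated on $\B_1$, only $t\le2$ matters.

If $\beta_\mu(y_j,\tau)\neq0$, then $\B_\tau(y_j)$ contains at least two centers. By disjointness, every center $y_i$ in this ball then has $r_i<\tau$. So, by Lemma \ref{beta} rescaled and Fubini's theorem, for $R\le4$ the left side of \eqref{jones} is at most
$$
C\sum_{y_i\in\B_{2R}(x),\ r_i<R}r_i^k\int_{r_i}^R\frac{\mu(\B_\tau(y_i))}{\tau^k}\big[W(y_i,4\tau)-W(y_i,\tau)\big]\frac{d\tau}\tau .
$$
Each integral is at most $M\delta\log4$. The weights $r_i^k$ add up to at most $M(4R)^k$, because all these centers lie within $4R$ of any one of them. Thus \eqref{jones} holds with $\Lambda=CM^2\delta$, for $\mu$ and hence for every subfamily.

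Now let $r_i\le t\le2$. The balls with centers in $\B_t(y_i)$ have radii at most $t$, so Theorem \ref{reif} applies to them. We get $M\le C\max\{1,M\delta^{1/2}\}$, and therefore $M\le C$ if $\delta$ is small.
\end{proof}

From now on $\delta$ is fixed. The next lemma says that, if $W$ has dropped at one point of $S(G)$, then it drops at all points away from a $(k-1)$-plane.

\begin{lem}\label{drop}
For each $\rho>0$ there is $\eta\in(0,\rho)$ with the following property. Let $G\in\M(B_{20})$, $E\in\R$, $0\in S(G)$ and $W(0,1)\le E-\delta$. Then
$$
T=\big\{z\in S(G)\cap\B_2:\ E-\eta<W(z,16\eta)\le W(z,16)\le E\big\}
$$
lies within distance $\rho$ of an affine $(k-1)$-plane.
\end{lem}

\begin{proof}
Suppose that this fails for sequences $G_j$, $E_j$ and $\eta_j\to0$. Then each $T_j$ contains $k+1$ points, each at distance at least $\rho$ from the affine span of the previous ones. Passing to the limit, we find a minimizer $G$, a number $E$ and affinely independent points $z_0,\dots,z_k\in\overline{\B_2}$ such that
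$$
0\in S(G),\qquad W(0,1)\le E-\delta,\qquad W(z_l,r)=E\quad\text{for }0<r\le16 .
$$
By Lemma \ref{weiss}, $R_{z_l}=0$ in $B_{14}$ for all $l$. Subtracting these identities, we see that $G$ is constant along the $k$-dimensional space $V$ spanned by the vectors $z_l-z_0$.

If $z_0\in V$, then $W(0,1)=W(z_0,1)=E$, a contradiction. If $z_0\notin V$, write $R_{z_0}=0$ as $z_0\cdot\nabla G_{0,r}=r(X\cdot\nabla G_{0,r}-G_{0,r}/2)$ and let $r\to0$. A blow-up limit at the origin is then constant along $V\oplus\R z_0$, which contradicts (P1) and (P2).
\end{proof}

\subsection{The covering argument}

\begin{proof}[Proof of Proposition \ref{packing}]
Fix $s\in(0,1]$. Let $N(E)$ be the supremum of $t^k\,\#A$ over all $t\in[s,1]$, all $G\in\M(B_{50})$, and all $t$-separated sets $A\subset S(G)\cap\B_1$ such that $W(y,16)\le E$ for $y\in A$. This number is finite, since $t\ge s$. By Proposition \ref{blowup} and \eqref{energy}, we always have $0\le W(y,16)\le E_0$ with $E_0$ universal. So $N(E)=0$ for $E<0$, and we must bound $N(E_0)$ independently of $s$. It is enough to prove that
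\begin{equation}\label{absorb}
N(E)\le\tfrac12N(E)+C\big(N(E-\eta)+1\big)
\end{equation}
for universal $C$ and $\eta>0$.

Let $t,G,A$ be as in the definition of $N(E)$. For $y\in A$, let $r_y$ be the least $r\in[t,1]$ with $W(y,r)\ge E-\delta$, and $r_y=1$ if there is none. Then
$$
W(y,16)-W(y,r_y)\le\delta\quad\text{if }r_y<1,\qquad W(y,r_y)\le E-\delta\quad\text{if }r_y>t .
$$
Selecting the largest balls first, choose $y_i\in A$, with radii $r_i=r_{y_i}$, so that the balls $\B_{r_i}(y_i)$ are disjoint and the sets $A_i=A\cap\B_{2r_i}(y_i)$ cover $A$. At most one $r_i$ equals $1$, so Lemma \ref{pinched} gives $\sum_ir_i^k\le C$.

Let $\rho\in(0,1/2)$, to be chosen, and take $\eta$ from Lemma \ref{drop}. If $\eta r_i<t$, then $t^k\,\#A_i\le C(\eta)r_i^k$. If $\eta r_i\ge t$, then $r_i>t$ and Lemma \ref{drop} applies to $G_{y_i,r_i}$. We split $A_i$ into two parts, and cover each by balls centered in it.
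\begin{itemize}
\item The points $z$ with $W(z,16\eta r_i)>E-\eta$ lie within $\rho r_i$ of a $(k-1)$-plane. They are covered by $C\rho^{1-k}$ balls of radius $\rho r_i$. By rescaling, each of these balls contains at most $N(E)(\rho r_i/t)^k$ of them.
\item The other points are covered by $C(\eta)$ balls of radius $\eta r_i$. By rescaling, each of these balls contains at most $N(E-\eta)(\eta r_i/t)^k$ of them.
\end{itemize}
In both cases the rescaled map belongs to $\M(B_{50})$ and the rescaled separation lies in $[s,1]$. Summing over $i$, we obtain
$$
t^k\,\#A\le C\rho\,N(E)+C(\eta)\big(N(E-\eta)+1\big),
$$
with $C$ independent of $\rho$. Choosing $\rho$ so that $C\rho\le1/2$ gives \eqref{absorb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A minimizing sequence for \eqref{min} has a subsequence which converges weakly in $H^1(B_1)$, and whose traces converge almost everywhere on $\B_1$. By lower semicontinuity and Fatou's lemma, the limit is a solution.

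Let $G$ be any solution. We may replace it by its even part, since the odd part is harmonic and vanishes on $\R^n$. By Lemma \ref{holder}, $G$ is locally $C^{0,1/2}$, and around each point of $\B_1$ some rescaling of $G$ belongs to $\M(B_{50})$. Proposition \ref{blowup} gives the statement on the density, and shows that $\Sing(F(G))$ is empty if $n<n^*$.

Let $n\ge2$. Part 1 is Corollary \ref{reg}. By Proposition \ref{packing}, $F(G)$ has locally finite $\mathcal H^{n-1}$ measure, so $\Omega(G)$ has locally finite perimeter \cite[Section 5.11]{EG}. If $n>n^*$, the same proposition shows that $\Sing(F(G))$ has locally finite $\mathcal H^{n-n^*}$ measure.

There remain the cases $n=n^*$ and $n=1$. Regard $G$ as a function of one more variable, on which it does not depend. By Fubini's theorem it is still a minimizer, its free boundary is $\R\times F(G)$, and its singular set is $\R\times\Sing(F(G))$. Proposition \ref{packing} with $k=1$ then shows that $\Sing(F(G))$ is locally finite if $n=n^*$, and that $F(G)$ is locally finite if $n=1$. This completes the proof.
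\end{proof}

\end{document}
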